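\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Stable compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Hausdorff group which is stable as an abstract group has an open nilpotent normal subgroup $N$, with $N/Z(N)$ of finite exponent. No relation between the topology and the definable sets is assumed. It follows that a finitely generated profinite group, or an absolute Galois group, is stable if and only if it is virtually abelian. For arbitrary profinite groups, ``nilpotent'' cannot be replaced by ``abelian''.

More generally, the conclusion holds for every compact subgroup of a stable topological group with small invariant neighbourhoods.
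\end{abstract}
\maketitle

\section{Introduction}

Which compact groups are stable? Here a group is called stable if its first-order theory in the pure language of groups is stable, so that the topology is not part of the structure. Under two other finiteness conditions, stability is known to be very restrictive. A stable $\aleph_0$-categorical group is virtually nilpotent, by Felgner \cite{Fe} and Baur, Cherlin and Macintyre \cite{BCM}. A stable pseudofinite group is virtually soluble, by Macpherson and Tent \cite{MT1}. To our knowledge, the corresponding problem for compact groups has remained open, even for pro-$p$ groups.

There are partial answers. Nesin and Pillay \cite{NP} showed that a nonabelian connected compact Lie group interprets the real field, and so is unstable. Ould Houcine proved that a residually finite \emph{superstable} group is virtually soluble (\cite{OH1}, see also \cite[Section 8]{OH2}), and this applies to profinite groups. That theorem fails for stable groups, because free groups are stable by the work of Sela \cite{Se}. Thus a solution has to use completeness, and not just residual finiteness.

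Macpherson and Tent \cite{MT2} considered profinite groups with a second sort which indexes a basis of open subgroups; see also \cite{CT}. They proved that if such a structure is NIP, then the group is virtually prosoluble. For an infinite group this two-sorted structure is always unstable, and their method needs the open subgroups to be uniformly definable. Newelski's theory of small profinite groups \cite{Ne} uses a notion of stability based on orbits of automorphism groups, which is different from the first-order one.

Our main result is the following.

\begin{thm}\label{main}
A stable compact Hausdorff group has an open nilpotent normal subgroup $N$ such that $N/Z(N)$ has finite exponent.
\end{thm}

There are $\omega$-stable pro-$p$ groups which are not virtually abelian (Section 7(1)). In two important cases this cannot happen, and we obtain a characterization.

\begin{cor}\label{fg}
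Let $G$ be a compact Hausdorff group with identity component $G^\circ$. Suppose that $G/G^\circ$ is topologically finitely generated, or that $G$ is virtually torsion-free. Then $G$ is stable if and only if it is virtually abelian.
\end{cor}

\begin{cor}\label{galois}
The absolute Galois group of a field is stable if and only if it is virtually abelian.
\end{cor}

The proof of Theorem \ref{main} works with closed subgroups which need not be definable, and it gives more. A topological group is a \emph{SIN group} if the neighbourhoods of $1$ which are invariant under conjugation form a basis at $1$. Examples are compact groups, inverse limits of discrete groups, and groups with a bi-invariant metric.

\begin{thm}\label{sin}
Let $G$ be a stable Hausdorff SIN group. Then every compact subgroup of $G$ has an open nilpotent normal subgroup $N$ such that $N/Z(N)$ has finite exponent.
\end{thm}

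\begin{cor}\label{lc}
A stable locally compact Hausdorff SIN group has an open nilpotent subgroup.
\end{cor}

The chain conditions of stable group theory say little when a group has few definable subgroups. We therefore use definable \emph{sets}. By a theorem of Nikolov and Segal \cite{NS}, the derived subgroup of a $d$-generated profinite subgroup lies in a product of boundedly many sets of commutators with its generators. This product is definable, and it is close to $1$ when the generators are. A sufficiently deep descending sequence of such subgroups gives the order property. To construct the sequence with $d$ fixed, we first bound the derived length of all compact soluble subgroups. The classification of the finite simple groups enters only through Theorems \ref{ns} and \ref{ks} below.

We refer to \cite{Po,Wa} for stable groups and to \cite{HM,RZ} for compact and profinite groups. Section 2 states the results that we quote. Section 3 treats compact soluble subgroups. In Section 4 we use the order property to deal with prosoluble subgroups and with connected ones. Section 5 concerns arbitrary profinite subgroups. The statements above are proved in Section 6, and Section 7 contains examples and remarks.

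\section{Background}

All topological groups are Hausdorff. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The derived series of a group $H$ is denoted by $(H^{(i)})$, and its upper central series by $(Z_i(H))$. ``Definable'' means definable with parameters in the language of groups.

\subsection{Compact groups}

Taking closures does not increase derived length or nilpotency class. So if a compact group is virtually soluble, its largest soluble normal subgroup is closed and of finite index, hence open. The same holds with ``nilpotent'' in place of ``soluble''.

\begin{thm}\label{structure}
Let $K$ be a compact group.

$(1)$ If $K^\circ$ is nonabelian, then it has a closed subgroup isomorphic to $\mathrm{SU}(2)$ or to $\mathrm{SO}(3)$.

$(2)$ There is a profinite subgroup $D\leq K$ such that $K=K^\circ D$.
\end{thm}

For (1), the structure theorem for compact connected groups \cite[Theorem 9.24]{HM} shows that $K^\circ$ contains a compact connected Lie group with simple Lie algebra. Such a group contains a subgroup of the stated kind for each of its roots. Part (2) is Lee's supplement theorem \cite[Theorem 9.41]{HM}.

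\begin{lem}\label{torsion}
A soluble compact torsion group is profinite and of finite exponent. It has a finite series of closed normal subgroups with elementary abelian factors.
\end{lem}

\begin{proof}
A compact abelian torsion group $A$ has finite exponent, by the Baire category theorem. Its characters then have finite image, so it is profinite. The subgroups $nA$ are closed and characteristic, and suitable ones form a series with elementary abelian factors. Now apply this to the factors of the closed derived series.
\end{proof}

The next statement is a case of \cite[Theorem 1.6]{NS}.

\begin{thm}[Nikolov, Segal]\label{ns}
For every $d$ there is an integer $m=m(d)$ with the following property. If a profinite group $H$ is topologically generated by $x_1,\dots,x_d$, then $H'$ is closed, and there are $y_1,\dots,y_m\in\{1,x_1^{\pm1},\dots,x_d^{\pm1}\}$ such that
$$H'=\{[h_1,y_1]\cdots[h_m,y_m]\mid h_1,\dots,h_m\in H\}.$$
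\end{thm}

We call a profinite group \emph{semisimple} if it is a Cartesian product, possibly empty, of nonabelian finite simple groups. A closed normal subgroup of a semisimple group is a subproduct. An inverse limit of a surjective system of finite semisimple groups is semisimple; see \cite[Section 8.2]{RZ}.

\begin{thm}[Khukhro, Shumyatsky {\cite[Corollary 1.2]{KS}}]\label{ks}
Let $Q$ be a finite group whose soluble subgroups have Fitting height at most $\ell$. Then $Q$ has a normal series in which every factor is soluble or semisimple, and at most $\ell$ factors are nonsoluble.
\end{thm}

\subsection{Stable groups}

A family of sets is \emph{uniformly definable} if its members are defined by instances of a single formula. If a group is stable, then no uniformly definable family has the \emph{order property}: there are no members $X_1,X_2,\dots$ and elements $a_1,a_2,\dots$ such that $a_j\in X_i$ if and only if $i\leq j$.

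\begin{thm}[Baldwin, Saxl \cite{BS}]\label{bs}
For each uniformly definable family of subgroups of a stable group, there is an integer $n$ such that every intersection of members of the family is an intersection of at most $n$ of them, and every chain of such intersections has at most $n$ terms.
\end{thm}

The bound on chains also holds for the traces of these intersections on any subgroup, definable or not.

The \emph{$c$-dimension} of a group is the supremum of the number of strict inclusions in a chain of centralizers of subsets. It does not increase on passing to a subgroup. For $E\leq G$ and $g\in N_G(E)$, put
$$C(g/E)=\{x\in N_G(E)\mid [x,g]\in E\}.$$
If $E$ ranges over a uniformly definable family, then so do the subgroups $C(g/E)$. This gives the following.

\begin{cor}\label{cdim}
Let $\mathcal E$ be a uniformly definable family of subgroups of a stable group $G$. Then the groups $N_G(E)/E$, for $E\in\mathcal E$, have bounded $c$-dimension. \qed
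\end{cor}

\begin{thm}[Khukhro \cite{Kh}]\label{kh}
$(1)$ A nilpotent group of $c$-dimension at most $k$ has derived length at most $k+1$.

$(2)$ There is a function $f$ such that a finite soluble group of $c$-dimension at most $k$ has derived length at most $f(k)$.
\end{thm}

Part (1) is a short induction. If $N$ is nilpotent and $x\in Z_2(N)\setminus Z(N)$, then $C_N(x)$ contains $N'$ and has smaller $c$-dimension than $N$.

We also need the usual construction of soluble envelopes \cite[Theorem 1.1.10]{Wa}, in a form which produces closed subgroups. Ould Houcine \cite[Lemma 2.6]{OH2} observed that envelopes can be chosen to be defined by equations, by a formula depending only on the derived length. We give a proof of the version used here.

\begin{lem}\label{env}
Let $G$ be a stable topological group. There are uniformly definable families $\mathcal E_0,\mathcal E_1,\dots$ of subgroups of $G$ with the following property. For every soluble subgroup $S$ of derived length at most $n$, there are closed subgroups
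$$1=E_0\lhd E_1\lhd\dots\lhd E_n,\qquad E_i\in\mathcal E_i,$$
all normalized by $N_G(S)$, such that each $E_{i+1}/E_i$ is abelian and $S\leq E_n$.
\end{lem}

\begin{proof}
Let $\mathcal E_0$ consist of the trivial subgroup. Given $\mathcal E_i$, let $\mathcal E_{i+1}$ consist of the preimages of the centres of the centralizers of subsets of $N_G(E)/E$, for $E\in\mathcal E_i$. By Theorem \ref{bs}, subsets of bounded size suffice. Hence $\mathcal E_{i+1}$ is uniformly definable. If $E$ is closed, then so are $N_G(E)$ and all the subgroups $C(g/E)$. By induction, every member of every $\mathcal E_i$ is closed.

We construct the $E_i$ so that $S^{(n-i)}\leq E_i$. Suppose that $E_i$ has been found, with $i<n$. The image $B$ of $S^{(n-i-1)}$ in $N_G(E_i)/E_i$ is abelian. Let $E_{i+1}/E_i$ be the centre of the centralizer of $B$. This group is abelian, contains $B$, and is normalized by $N_G(S)$.
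\end{proof}

\section{Compact soluble subgroups}

In Sections 3--5, \emph{$G$ is a stable SIN group}. The aim of this section is to show that the compact soluble subgroups of $G$ are virtually nilpotent and have bounded derived length.

Since $[g,x]=(x^{-1})^gx$, the SIN property has the following consequence. For every neighbourhood $W$ of $1$ there is a neighbourhood $W_0$ of $1$ such that
\begin{equation}\label{small}
[g,x]\in W\quad\text{for all }g\in G\text{ and }x\in W_0.
\end{equation}

\begin{lem}\label{power}
Let $B\lhd A$ be definable subgroups of $G$, with $B$ closed and $A/B$ abelian. Let $S$ be a compact subgroup normalizing $A$ and $B$. Then every element of $S$ has a positive power which centralizes $A/B$.
\end{lem}

\begin{proof}
For $h\in S$ put
$$D(h)=\{[a,h]b\mid a\in A,\ b\in B\}.$$
Then $D(h)/B$ is the image of the endomorphism $h-1$ of $A/B$. So the $D(h)$ form a uniformly definable family of subgroups, and $D(h^k)\leq D(h)$ for $k\geq1$.

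Let $g\in S$. By Theorem \ref{bs}, there is a positive power $h$ of $g$ such that $D(h^k)=D(h)$ for every $k\geq1$. Let $W$ be a neighbourhood of $1$, and let $W_0$ be as in \eqref{small}. Since $S$ is compact, $h^k\in W_0$ for some $k\geq1$. Hence $D(h)=D(h^k)\subseteq WB$. As $W$ is arbitrary and $B$ is closed, we get $D(h)=B$.
\end{proof}

The next lemma is purely algebraic. A group is said to act \emph{nilpotently} on an abelian group $M$ if some power of the augmentation ideal of its integral group ring annihilates $M$.

\begin{lem}\label{elem}
Let an elementary abelian $p$-group $P$ act on an abelian group $M$. Suppose that chains of subgroups of the form $C_M(X)$, for $X\subseteq P$, have bounded length. Then some subgroup of finite index in $P$ acts nilpotently on $M$.
\end{lem}

\begin{proof}
Choose $Q$ of finite index in $P$ such that $C=C_M(Q)$ is maximal. Every subgroup of finite index in $Q$ then has $C$ as its group of fixed points.

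\smallskip
\noindent\textit{Claim. There is a finite subgroup $F\leq Q$ such that $C_M(H)=C$ for every subgroup $H$ of index at most $p$ in $F$.}
\smallskip

For $\chi\in\operatorname{Hom}(Q,\mathbb F_p)$, the chain condition gives a finite subgroup $F_\chi\leq\ker\chi$ with $C_M(F_\chi)=C_M(\ker\chi)=C$. The homomorphisms vanishing on $F_\chi$ form an open neighbourhood of $\chi$ in the compact space $\operatorname{Hom}(Q,\mathbb F_p)$. Take a finite subcover, and let $F$ be generated by the corresponding groups $F_\chi$. Every homomorphism $F\to\mathbb F_p$ extends to $Q$, so its kernel contains one of these groups. This proves the claim.

\smallskip
If $F=1$, then $C=M$ and we are done. Otherwise let $|F|=p^r$, and for $H\leq F$ write $\widehat H=\sum_{h\in H}h\in\mathbb Z[F]$. Counting the subgroups of index $p$ which contain a given element, we find
$$\sum_{[F:H]=p}\widehat H=p^{r-1}+\frac{p^{r-1}-1}{p-1}\,\widehat F.$$
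By the claim, $\widehat F$ and all the $\widehat H$ in this sum map $M$ into $C$. Therefore $p^{r-1}M\leq C$. A finite $p$-group acts nilpotently on any abelian group of $p$-power exponent. So $F$ acts nilpotently on $M/C$, and hence on $M$.

Let $I_F$ and $I_Q$ be the augmentation ideals of $F$ and $Q$. We show by induction on $j$ that, for $x\in M$, if $xI_F^j=0$ then $xI_Q^j=0$. For $j=1$ this holds because $C_M(F)=C_M(Q)$. If $xI_F^{j+1}=0$, then $xI_FI_Q^j=0$ by induction. Since $Q$ is abelian, $xI_Q^j\subseteq C_M(F)=C$, and so $xI_Q^{j+1}=0$. Thus $Q$ acts nilpotently on $M$.
\end{proof}

\begin{prop}\label{soluble}
Every compact soluble subgroup $S$ of $G$ is virtually nilpotent.
\end{prop}

\begin{proof}
Let $E_0,\dots,E_n$ be given by Lemma \ref{env}, and put
$$N_0=\bigcap_{i<n}C_S(E_{i+1}/E_i).$$
This is a closed normal subgroup of $S$. It is nilpotent, since the subgroups $N_0\cap E_i$ form a central series of it. By Lemma \ref{power}, $S/N_0$ is a torsion group. So by Lemma \ref{torsion} it is profinite, and there are closed normal subgroups
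$$N_0\leq N_1\leq\dots\leq N_r=S$$
with elementary abelian factors. We prove by induction that each $N_j$ is virtually nilpotent.

Suppose that this holds for $N_j$, with $j<r$, and let $F$ be the largest nilpotent normal subgroup of $N_j$. Then $F$ is open in $N_j$ and normal in $S$, and $S/F$ is profinite. Choose an open normal subgroup $V$ of $S$ with $V\cap N_j=F$, and put $L=V\cap N_{j+1}$. Then $L$ has finite index in $N_{j+1}$, and $P=L/F$ is elementary abelian. The group $P$ acts on each factor $M_i=Z_{i+1}(F)/Z_i(F)$.

To check the hypothesis of Lemma \ref{elem}, define
$$C_0=1,\qquad C_{i+1}=\bigcap_{g\in F}C(g/C_i).$$
By induction and Theorem \ref{bs}, each $C_i$ is a definable subgroup of $G$, is normalized by $N_G(F)$, and satisfies $C_i\cap F=Z_i(F)$. For $X\subseteq L$, the preimage of $C_{M_i}(X)$ in $Z_{i+1}(F)$ is therefore
$$Z_{i+1}(F)\cap\bigcap_{g\in X}C(g/C_i).$$
By Theorem \ref{bs}, chains of these subgroups have bounded length.

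Lemma \ref{elem} now gives a subgroup $L_0$ of finite index in $L$, containing $F$, which acts nilpotently on each of the finitely many nontrivial $M_i$. Since $L_0/F$ is abelian, $L_0$ is nilpotent.
\end{proof}

\begin{prop}\label{exponent}
If $N$ is a compact nilpotent subgroup of $G$, then $N/Z(N)$ has finite exponent.
\end{prop}

\begin{proof}
Let $x\in Z_2(N)$. The group $\langle x,Z(N)\rangle$ is abelian and normal in $N$. By Lemma \ref{env}, it lies in a definable abelian subgroup normalized by $N$. By Lemma \ref{power}, every element of $N$ has a positive power commuting with $x$.

It follows that the continuous homomorphism $N\to Z(N)$, $g\mapsto[x,g]$, has a compact torsion image. This image has some finite exponent $e$. Then $[x^e,g]=[x,g]^e=1$ for all $g\in N$, so $x^e\in Z(N)$.

Thus the compact abelian group $Z_2(N)/Z(N)$ is torsion, and hence of finite exponent. It is the centre of $N/Z(N)$. A nilpotent group whose centre has finite exponent has finite exponent itself \cite[5.2.22]{Ro}.
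\end{proof}

\begin{prop}\label{length}
There is an integer $\ell$ such that every compact soluble subgroup of $G$ has derived length at most $\ell$.
\end{prop}

\begin{proof}
By Corollary \ref{cdim}, $G$ has finite $c$-dimension $k$, and there is a bound $k'$ for the $c$-dimensions of the groups $N_G(E)/E$ with $E\in\mathcal E_{k+1}$.

Let $S$ be compact and soluble. By Proposition \ref{soluble}, it has a nilpotent normal subgroup $F$ of finite index. By Theorem \ref{kh}(1), $F$ has derived length at most $k+1$. Lemma \ref{env} gives a subgroup $E\in\mathcal E_{k+1}$ of derived length at most $k+1$, which contains $F$ and is normalized by $S$. Then $SE/E$ is a finite soluble subgroup of $N_G(E)/E$. By Theorem \ref{kh}(2), its derived length is at most $f(k')$. So we can take $\ell=k+1+f(k')$.
\end{proof}

\section{Small definable sets}

From now on, $\ell$ denotes the integer of Proposition \ref{length}. The following lemma turns definable sets close to the identity into an instance of the order property.

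\begin{lem}\label{order}
Let $\mathcal X$ be a uniformly definable family of subsets of $G$. Let $\mathcal Y$ be any family of subsets of $G$, each containing a nontrivial element. Suppose that for every $Y\in\mathcal Y$ and every neighbourhood $W$ of $1$, there are $X\in\mathcal X$ and $Y^*\in\mathcal Y$ such that
$$X\subseteq W\quad\text{and}\quad Y^*\subseteq X\cap Y.$$
Then $\mathcal Y$ is empty.
\end{lem}

\begin{proof}
Suppose that $Y_0\in\mathcal Y$, and choose $a_0\in Y_0\setminus\{1\}$. Given $Y_{i-1}$ and $a_0,\dots,a_{i-1}$, apply the hypothesis to $Y_{i-1}$ and $W=G\setminus\{a_0,\dots,a_{i-1}\}$. We obtain $X_i\in\mathcal X$ and $Y_i\in\mathcal Y$ with $X_i\subseteq W$ and $Y_i\subseteq X_i\cap Y_{i-1}$. Choose $a_i\in Y_i\setminus\{1\}$.

If $1\leq i\leq j$, then $a_j\in Y_j\subseteq Y_i\subseteq X_i$. If $j<i$, then $a_j\notin X_i$. This contradicts stability.
\end{proof}

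\begin{prop}\label{prosoluble}
Every prosoluble profinite subgroup of $G$ is soluble, of derived length at most $\ell$.
\end{prop}

\begin{proof}
Put $d=2^\ell$. Let $\delta_\ell(x_1,\dots,x_d)$ be the $\ell$-th derived word, so that a group has derived length at most $\ell$ exactly when it satisfies the law $\delta_\ell=1$. Let $m=m(d)$ be given by Theorem \ref{ns}. Let $\mathcal X$ be the uniformly definable family of the sets
\begin{equation}\label{sets}
X(\bar y)=\{[g_1,y_1]\cdots[g_m,y_m]\mid g_1,\dots,g_m\in G\},\qquad \bar y\in G^m.
\end{equation}
Let $\mathcal Y$ be the family of profinite subgroups of $G$ which are prosoluble but not soluble. We check the hypothesis of Lemma \ref{order}.

Let $Y\in\mathcal Y$ and let $W$ be a neighbourhood of $1$. By \eqref{small} and the continuity of multiplication, there is an open normal subgroup $V$ of $Y$ such that $X(\bar y)\subseteq W$ whenever all entries of $\bar y$ lie in $V$. Since $Y/V$ is soluble, $V$ is not. So there are $x_1,\dots,x_d\in V$ with $\delta_\ell(x_1,\dots,x_d)\neq1$.

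Let $H$ be the closed subgroup generated by $x_1,\dots,x_d$. Then $H^{(\ell)}\neq1$, so by Proposition \ref{length} the group $H$ is not soluble at all. Hence $H'$ is not soluble either. By Theorem \ref{ns}, $H'$ is closed, and it lies in $X(\bar y)$ for a tuple $\bar y$ with entries in $V$. Thus $H'\in\mathcal Y$, $H'\subseteq X(\bar y)\cap Y$ and $X(\bar y)\subseteq W$.

By Lemma \ref{order}, $\mathcal Y$ is empty. The bound on the derived length is Proposition \ref{length}.
\end{proof}

For connected groups we use products of conjugacy classes as neighbourhoods of the identity. This device goes back to van der Waerden \cite{vdW}.

\begin{prop}\label{connected}
Every compact connected subgroup of $G$ is abelian.
\end{prop}

\begin{proof}
Otherwise, by Theorem \ref{structure}(1), $G$ has a compact subgroup $L$ isomorphic to $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. There is a continuous angle function $\theta\colon L\to[0,\pi]$ whose fibres are the conjugacy classes of $L$, with $\theta(1)=0$.

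Let $x\in L$ be noncentral. The set $\{(x^{-1})^gx^h\mid g,h\in L\}$ is connected and invariant under conjugation in $L$, and it contains $1$ and a nontrivial element. So it contains $\theta^{-1}([0,\varepsilon))$ for some $\varepsilon>0$, and is a neighbourhood of $1$ in $L$.

Let $\mathcal X$ be the family of the sets $X_x=\{(x^{-1})^gx^h\mid g,h\in G\}$, and let $\mathcal Y$ be the family of neighbourhoods of $1$ in $L$. Let $Y\in\mathcal Y$ and let $W$ be a neighbourhood of $1$ in $G$. By the SIN property, $X_x\subseteq W$ for some noncentral $x\in L$ close to $1$. By the previous paragraph, $X_x\cap Y\in\mathcal Y$. This contradicts Lemma \ref{order}.
\end{proof}

\section{Profinite subgroups}

We now remove the prosolubility assumption from Proposition \ref{prosoluble}. In the next lemma, the passage from finite quotients to a series of the profinite group is a standard argument, found in Wilson's work on compact torsion groups \cite{Wi}.

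\begin{lem}\label{series}
Every profinite subgroup $K$ of $G$ has a finite series of closed normal subgroups in which each factor is prosoluble or semisimple.
\end{lem}

\begin{proof}
Let $V$ be an open normal subgroup of $K$, and let $T$ be a soluble subgroup of $Q=K/V$. By Zorn's lemma and compactness, there is a minimal closed subgroup $H\leq K$ whose image in $Q$ is $T$. By minimality, $H\cap V$ lies in every maximal open subgroup of $H$, that is, in the Frattini subgroup of $H$. The latter is pronilpotent \cite[Section 2.8]{RZ}, so $H$ is prosoluble. By Proposition \ref{prosoluble}, $T$ has derived length at most $\ell$.

Hence Theorem \ref{ks} applies to $Q$. After merging consecutive soluble factors and inserting trivial ones, we obtain a normal series
$$Q=Q_0\geq Q_1\geq\dots\geq Q_{2\ell+1}=1$$
in which $Q_i/Q_{i+1}$ is soluble for even $i$ and semisimple for odd $i$.

Put $K_0=K$. Define $K_{i+1}$ to be the intersection of the open normal subgroups of $K_i$ whose quotient is soluble, if $i$ is even, or semisimple, if $i$ is odd. These are closed normal subgroups of $K$ which do not depend on $V$, and the factors are prosoluble or semisimple.

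We claim that the image of $K_i$ in $Q$ lies in $Q_i$. If this holds for $i$, then the image of $K_i$ in $Q_i/Q_{i+1}$ is a normal subgroup. It is therefore soluble for even $i$ and semisimple for odd $i$. So $K_{i+1}$ maps into $Q_{i+1}$, which proves the claim. Thus $K_{2\ell+1}\leq V$ for every $V$, and $K_{2\ell+1}=1$.
\end{proof}

\begin{prop}\label{profinite}
Every profinite subgroup $K$ of $G$ is virtually soluble.
\end{prop}

\begin{proof}
Let $K=K_0\geq\dots\geq K_r=1$ be a series as in Lemma \ref{series}. We show by descending induction that each $K_i$ is virtually soluble.

Suppose that $K_{i+1}$ is virtually soluble, and let $R$ be its largest soluble normal subgroup. Then $R$ is open in $K_{i+1}$ and normal in $K$. Choose an open normal subgroup $V$ of $K$ with $V\cap K_{i+1}=R$, and put $L=V\cap K_i$. Then $L$ is open in $K_i$, and $L/R$ is isomorphic to an open normal subgroup of $K_i/K_{i+1}$.

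\smallskip
\textit{Case 1. $K_i/K_{i+1}$ is prosoluble.} Then $L$ is prosoluble, and it is soluble by Proposition \ref{prosoluble}.

\smallskip
\textit{Case 2. $K_i/K_{i+1}$ is semisimple.} Then $L/R$ is semisimple. By Lemma \ref{env}, $R$ lies in a definable soluble subgroup $E$ normalized by $K$. The group $(L\cap E)/R$ is a soluble normal subgroup of $L/R$, so it is trivial. Hence $L/R$ embeds in $N_G(E)/E$, and it has finite $c$-dimension by Corollary \ref{cdim}. A product of $n$ nonabelian groups has $c$-dimension at least $n$. So $L/R$ has only finitely many simple factors, and $R$ has finite index in $K_i$.
\end{proof}

\section{Proofs of the main results}

\noindent\textbf{Proof of Theorems \ref{main} and \ref{sin}.}
Let $K$ be a compact subgroup of a stable SIN group. By Proposition \ref{connected}, $K^\circ$ is abelian. By Theorem \ref{structure}(2), $K=K^\circ D$ for a profinite subgroup $D$, and $D$ is virtually soluble by Proposition \ref{profinite}. So $K$ is virtually soluble, and it has an open soluble subgroup. By Proposition \ref{soluble}, $K$ is virtually nilpotent. Its largest nilpotent normal subgroup $N$ is open, and $N/Z(N)$ has finite exponent by Proposition \ref{exponent}.

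This proves Theorem \ref{sin}. Theorem \ref{main} follows, because compact groups are SIN groups. \qed

\medskip
\noindent\textbf{Proof of Corollaries \ref{fg} and \ref{galois}.}
Every virtually abelian group is stable \cite{BCM}. Conversely, let $G$ be compact and stable, and let $N$ be as in Theorem \ref{main}. By Lemma \ref{torsion}, $N/Z(N)$ is profinite, so $G^\circ\leq Z(N)$.

Suppose that $G/G^\circ$ is topologically finitely generated. Then so are its open subgroup $N/G^\circ$ and the quotient $N/Z(N)$. A finitely generated nilpotent group of finite exponent is finite. Hence $N/Z(N)$ is finite, and $G$ is virtually abelian.

Suppose instead that $G$ is virtually torsion-free, and let $N_1$ be a torsion-free subgroup of finite index in $N$. As $N_1$ is nilpotent, $N_1/Z(N_1)$ is torsion-free. It also has finite exponent, so $N_1$ is abelian. This proves Corollary \ref{fg}.

For any field $F$, the absolute Galois group of $F(\sqrt{-1})$ is torsion-free by the Artin--Schreier theorem. It has index at most $2$ in that of $F$, so Corollary \ref{galois} follows. \qed

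\medskip
\noindent\textbf{Proof of Corollary \ref{lc}.}
A locally compact SIN group has an open subgroup of the form $\mathbb R^n\times K$ with $K$ compact \cite[Theorem 2.13]{GM}. By Theorem \ref{sin}, $K$ has an open nilpotent subgroup $N$. Then $\mathbb R^n\times N$ is open and nilpotent. \qed

\section{Remarks}

\textbf{(1)} The subgroup $N$ in Theorem \ref{main} cannot always be taken abelian.

\begin{prop}
For every odd prime $p$, there is a second countable $\omega$-stable pro-$p$ group which is not virtually abelian.
\end{prop}

\begin{proof}
Let $V=\prod_{i\in\mathbb N}\mathbb F_p$ and $C=\prod_{i<j}\mathbb F_p$, and define $\beta\colon V\times V\to C$ by $\beta(v,w)=(v_iw_j-v_jw_i)_{i<j}$. The multiplication
$$(v,c)(w,d)=\bigl(v+w,\ c+d+\tfrac12\beta(v,w)\bigr)$$
makes $P=V\times C$ a second countable pro-$p$ group of class $2$ and exponent $p$.

Finitely many linearly independent vectors of $V$ remain independent on some finite set of coordinates. So the linear map $\Lambda^2V\to C$ induced by $\beta$ is injective, where $\Lambda^2V$ is the exterior square of the abstract vector space $V$. Let $E$ be a complement of its image. As an abstract group $P\cong F\times E$, where $F$, with underlying set $V\times\Lambda^2V$, is free of infinite rank in the variety of groups of exponent $p$ and class at most $2$. The group $F$ is $\omega$-stable by a theorem of Baudisch \cite{Ba}, and $E$ is elementary abelian. Hence $P$ is $\omega$-stable.

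A subgroup of finite index in $P$ contains two elements with independent images in $V$, and these do not commute.
\end{proof}

The converse of Theorem \ref{main} is false. An infinite Cartesian power of a nonabelian finite $p$-group is nilpotent of finite exponent, but it has infinite $c$-dimension and so is unstable.

\smallskip
\textbf{(2)} Each hypothesis of Theorem \ref{sin} is needed. The group $\mathrm{SL}_2(\mathbb C)$ has finite Morley rank and contains $\mathrm{SU}(2)$, so the SIN property cannot be omitted. A nonabelian free group with its profinite topology is a stable precompact SIN group \cite{Se}, so compactness cannot be weakened to precompactness. Finally, $\mathrm{SL}_2(\mathbb Z_p)$ is compact and NIP \cite{MT2}, so stability cannot be weakened to NIP.

\smallskip
\textbf{(3)} The sets \eqref{sets} can also produce a tree property.

\begin{prop}
Let $G$ be a profinite group containing a nonabelian free pro-$p$ group as a closed subgroup. Then the theory of $G$ has the property $\mathrm{SOP}_2$ of \cite{DS}. In particular it is not simple.
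\end{prop}

\begin{proof}
Closed subgroups of a free pro-$p$ group are free \cite[Section 7.7]{RZ}. So every open subgroup of a nonabelian one contains a closed free subgroup $H$ of rank $2$, and $H'$ is again nonabelian and free. Using Theorem \ref{ns} with $d=2$, we construct recursively open normal subgroups $V_1\geq V_2\geq\cdots$ of $G$, nonabelian free pro-$p$ subgroups $Y_1\geq Y_2\geq\cdots$, sets $X_n$ of the form \eqref{sets} with $m=m(2)$, and elements $a_n$, such that
$$Y_n\subseteq X_n\subseteq V_n,\qquad a_n\in Y_n\setminus V_{n+1}.$$
For $\eta\in\{0,1\}^n$ put $D_\eta=a_1^{\eta_1}\cdots a_n^{\eta_n}X_{n+1}$. These sets are uniformly definable. The element $a_1^{\eta_1}\cdots a_n^{\eta_n}$ lies in $D_\nu$ for every initial segment $\nu$ of $\eta$, so every branch is consistent. If $\eta$ and $\nu$ first differ at place $i$, then $D_\eta$ and $D_\nu$ lie in different cosets of $V_{i+1}$, and so are disjoint. This is $\mathrm{SOP}_2$.
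\end{proof}

We do not know whether Theorem \ref{main} holds for all compact groups with simple theory. Our proof relies on Theorem \ref{bs}, which fails in that setting. Nor do we know whether every stable totally disconnected locally compact group has an open nilpotent subgroup.

\begin{thebibliography}{BCM}

\bibitem[BS]{BS} J. T. Baldwin and J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem[Ba]{Ba} A. Baudisch, \emph{Decidability and stability of free nilpotent Lie algebras and free nilpotent $p$-groups of finite exponent}, Ann. Math. Logic \textbf{23} (1982), 1--25.

\bibitem[BCM]{BCM} W. Baur, G. Cherlin and A. Macintyre, \emph{Totally categorical groups and rings}, J. Algebra \textbf{57} (1979), 407--440.

\bibitem[CT]{CT} T. Clausen and K. Tent, \emph{Some model theory of profinite groups}, arXiv:1705.07264.

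\bibitem[DS]{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\lhd^*$-maximality}, Ann. Pure Appl. Logic \textbf{125} (2004), 119--158.

\bibitem[Fe]{Fe} U. Felgner, \emph{$\aleph_0$-categorical stable groups}, Math. Z. \textbf{160} (1978), 27--49.

\bibitem[GM]{GM} S. Grosser and M. Moskowitz, \emph{Compactness conditions in topological groups}, J. Reine Angew. Math. \textbf{246} (1971), 1--40.

\bibitem[HM]{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, de Gruyter, Berlin, 1998.

\bibitem[Kh]{Kh} E. I. Khukhro, \emph{On solubility of groups with bounded centralizer chains}, Glasgow Math. J. \textbf{51} (2009), 49--54.

\bibitem[KS]{KS} E. I. Khukhro and P. Shumyatsky, \emph{Nonsoluble and non-$p$-soluble length of finite groups}, Israel J. Math. \textbf{207} (2015), 507--525.

\bibitem[MT1]{MT1} D. Macpherson and K. Tent, \emph{Stable pseudofinite groups}, J. Algebra \textbf{312} (2007), 550--561.

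\bibitem[MT2]{MT2} D. Macpherson and K. Tent, \emph{Profinite groups with NIP theory and $p$-adic analytic groups}, Bull. London Math. Soc. \textbf{48} (2016), 1037--1049.

\bibitem[NP]{NP} A. Nesin and A. Pillay, \emph{Some model theory of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{326} (1991), 453--463.

\bibitem[Ne]{Ne} L. Newelski, \emph{Small profinite groups}, J. Symbolic Logic \textbf{66} (2001), 859--872.

\bibitem[NS]{NS} N. Nikolov and D. Segal, \emph{Generators and commutators in finite groups; abstract quotients of compact groups}, Invent. Math. \textbf{190} (2012), 513--602.

\bibitem[OH1]{OH1} A. Ould Houcine, \emph{On superstable groups with residual properties}, Math. Logic Quart. \textbf{53} (2007), 19--26.

\bibitem[OH2]{OH2} A. Ould Houcine, \emph{Superstable groups acting on trees}, arXiv preprint, 2008.

\bibitem[Po]{Po} B. Poizat, \emph{Stable Groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

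\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

\bibitem[Ro]{Ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, 1996.

\bibitem[Se]{Se} Z. Sela, \emph{Diophantine geometry over groups VIII: Stability}, Ann. of Math. \textbf{177} (2013), 787--868.

\bibitem[vdW]{vdW} B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen}, Math. Z. \textbf{36} (1933), 780--786.

\bibitem[Wa]{Wa} F. O. Wagner, \emph{Stable Groups}, London Math. Soc. Lecture Note Ser. 240, Cambridge University Press, 1997.

\bibitem[Wi]{Wi} J. S. Wilson, \emph{On the structure of compact torsion groups}, Monatsh. Math. \textbf{96} (1983), 57--66.

\end{thebibliography}
\end{document}
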